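\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[A capacity estimate for embedded minimal surfaces]{A capacity estimate for embedded minimal surfaces with more than one end}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Sigma\subset\R^3$ be a complete, connected, embedded minimal surface with bounded curvature and at least two ends. We show that the capacity of a compact subset of $\Sigma$ relative to the ball of radius $R$ is $O(1/\log\log R)$. Hence $\Sigma$ is recurrent and carries no non-constant positive harmonic function. This proves Meeks's multiple-end recurrence conjecture for surfaces of bounded curvature, with no restriction on the genus or on the number of ends.
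\end{abstract}

\section{Introduction}

A basic question about a minimal surface in $\R^3$ is how its embedding constrains its conformal type. Here we ask whether the surface is \emph{recurrent}, meaning that Brownian motion on it almost surely visits every non-empty open set. An equivalent condition is that all positive superharmonic functions are constant. Proper embeddedness alone does not imply recurrence, since Scherk's doubly periodic surface is transient. That surface has only one end, and Meeks conjectured that \emph{every properly embedded minimal surface in $\R^3$ with more than one end is recurrent}; see \cite{MP11}.

The main progress on this conjecture is due to Collin, Kusner, Meeks \& Rosenberg \cite{CKMR04}. They proved that a proper minimal surface with boundary which lies in a half-space is \emph{parabolic}, in the sense that Brownian motion almost surely reaches the boundary. They also proved that properly embedded minimal surfaces with two limit ends are recurrent. The case that remains is that of a top or bottom end which lies on the non-convex side of a catenoid and in no half-space. Such an end may have infinite genus, and it may be a limit of other ends.

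We treat this case when the second fundamental form $A$ is bounded. Let $B_R$ be the open ball of radius $R$ about the origin. For a compact set $K\subset\Sigma\cap B_R$, put
\[
\capa(K,R)=\inf\bigg\{\int_\Sigma|\nabla\phi|^2 : \phi\text{ Lipschitz},\ \phi=1\text{ on }K,\ \operatorname{supp}\phi\subset B_R\bigg\}.
\]
A properly embedded surface is recurrent if and only if $\capa(K,R)\to0$ as $R\to\infty$ for every $K$; see \cite[Theorem 5.1]{Gri99}. We prove:

\begin{thm}\label{A}
Let $\Sigma\subset\R^3$ be a complete, connected, embedded minimal surface with more than one end, and suppose that $\Lambda=\sup_\Sigma\|A\|<\infty$. Then $\Sigma$ is recurrent. More precisely, there is a constant $a_0=a_0(\Sigma)\geq0$ such that every compact set $K\subset\Sigma$ satisfies
\begin{equation}\label{main}
\limsup_{R\to\infty}\ (\log\log R)\,\capa(K,R)\leq 7200\,a_0\Lambda .
\end{equation}
\end{thm}

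\begin{rmk}
The number $a_0$ is the absolute value of the logarithmic growth of a planar or catenoidal end which $\Sigma$ does not cross; see Proposition \ref{barrier}. We have not tried to optimise the numerical constant.
\end{rmk}

The Liouville conjecture of Meeks and Sullivan asserts that positive harmonic functions on a properly embedded minimal surface in $\R^3$ are constant. Meeks, P\'erez \& Ros \cite{MPR06} verified it for large classes of periodic surfaces. Neel \cite{Nee09} showed that, when the curvature is bounded, every \emph{bounded} harmonic function is constant. For surfaces with several ends, Theorem \ref{A} strengthens Neel's result:

\begin{cor}
On a surface as in Theorem \ref{A}, every positive superharmonic function is constant. In particular, the Liouville conjecture holds for such surfaces.
\end{cor}

The curvature bound is used only to control area. The classical test for recurrence of a complete surface \cite{CY75,Gri99} asks for roughly quadratic area growth, in the form $\int^\infty R\,V(R)^{-1}\,dR=\infty$, where $V(R)$ is the area of a ball of radius $R$. Bounded curvature gives only cubic growth, so this test misses Theorem \ref{A} by a full power of $R$. We show that a second end supplies that power.

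\begin{thm}\label{B}
Let $\Sigma\subset\R^3$ be a connected, properly embedded minimal surface with more than one end, and write $V(R)=\operatorname{Area}(\Sigma\cap B_R)$. If
\begin{equation}\label{test}
\int^\infty\frac{R^2}{V(R)}\,dR=\infty,
\end{equation}
then $\Sigma$ is recurrent.
\end{thm}

Condition \eqref{test} allows unbounded curvature, and it holds for example when $V(R)=O(R^3\log R)$. The hypothesis on the ends cannot be dropped from either theorem, because Scherk's doubly periodic surface has bounded curvature and cubic area growth.

Our method also applies to surfaces with non-compact boundary. L\'opez \& P\'erez \cite{LP03} extended the half-space theorem of \cite{CKMR04} to larger regions, under a restriction on the image of the Gauss map. In the region above a catenoid we can replace that restriction by an area bound. Throughout, $r=(x_1^2+x_2^2)^{1/2}$.

\begin{thm}\label{C}
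Let $E$ be a connected, properly immersed minimal surface in $\R^3$ with non-empty smooth boundary. Suppose that $x_3\geq-a\log(1+r)$ on $E$ for some $a>0$, and that
\[
\liminf_{R\to\infty}R^{-3}\operatorname{Area}(E\cap B_R)<\infty .
\]
Then $E$ is parabolic.
\end{thm}

By Proposition \ref{area} below, the area hypothesis holds for every subdomain of a complete embedded minimal surface of bounded curvature, whatever its number of ends.

Our use of parallel surfaces to bound area follows the work of Duncan, Sire \& Spruck \cite{DSS} on the first eigenvalue of minimal hypersurfaces in the sphere. They observe that a curvature bound keeps the parallel hypersurfaces embedded for a definite distance, and they use this thickness to control volume and to estimate a term in an integral identity. In $\R^3$ the corresponding embeddedness theorem is due to Meeks \& Rosenberg \cite{MR08} and Soret \cite{Sor95}. Our integral identity is built on the inequality \eqref{ckmr} of \cite{CKMR04}. The new ingredient is a family of functions $u_H$ whose sublevel sets reach out to distance exponential in $H$, but which fail to be essentially superharmonic only in a ball of radius comparable to $H$. The area bound is then needed in that small ball alone.

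\begin{rmk}
We do not prove Meeks's conjecture without a hypothesis on curvature or area. Theorem \ref{B} shows that any counterexample must satisfy $\int^\infty R^2V(R)^{-1}\,dR<\infty$. Nor do we decide the Liouville conjecture for surfaces with one end.
\end{rmk}

The paper is organised as follows. Section \ref{s2} derives an explicit area bound from the embeddedness of parallel surfaces, and places the ends of $\Sigma$ relative to a catenoid. Section \ref{s3} constructs the functions $u_H$ and proves the three theorems.

\section{Parallel surfaces and catenoidal barriers}\label{s2}

We write $\nu$ for a unit normal to the surface under consideration, and $\nabla$, $\Delta$ for its intrinsic gradient and Laplacian. The symbol $|\cdot|$ denotes area for surfaces and length for curves. We use the following known result. Properness is due to Rosenberg \cite{Ros01}, and injectivity is the tubular neighbourhood theorem of \cite{MR08}; see also \cite{Sor95}.

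\begin{prop}\label{tube}
Let $\Sigma\subset\R^3$ be a complete, connected, embedded minimal surface with $0<\Lambda=\sup_\Sigma\|A\|<\infty$. Then $\Sigma$ is properly embedded, and the map $(p,t)\mapsto p+t\nu(p)$ is injective on $\Sigma\times(-\Lambda^{-1},\Lambda^{-1})$.
\end{prop}

This yields cubic area growth, which we record with a constant.

\begin{prop}\label{area}
Under the hypotheses of Proposition \ref{tube}, for every $R>0$,
\[
|\Sigma\cap B_R|\leq\frac{4\pi}{5}\,\Lambda\,(R+\Lambda^{-1})^3 .
\]
\end{prop}

\begin{proof}
The Jacobian of the map in Proposition \ref{tube} is $1-\frac12t^2\|A\|^2\geq1-\frac12t^2\Lambda^2$. The map sends $(\Sigma\cap B_R)\times(-\Lambda^{-1},\Lambda^{-1})$ injectively into $B_{R+1/\Lambda}$. Therefore
\[
\frac{4\pi}{3}(R+\Lambda^{-1})^3\geq|\Sigma\cap B_R|\int_{-1/\Lambda}^{1/\Lambda}\Big(1-\frac{t^2\Lambda^2}{2}\Big)\,dt=\frac{5}{3\Lambda}\,|\Sigma\cap B_R|. \qedhere
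\]
\end{proof}

The assumption on the ends enters through the barrier of Callahan, Hoffman \& Meeks \cite{CHM90}; see also \cite{CKMR04,MP11}. Their result states that if a connected, properly embedded minimal surface $\Sigma\subset\R^3$ has more than one end, then there is a properly embedded minimal annulus $\mathcal C$, with compact boundary and finite total curvature, which is either disjoint from $\Sigma$ or contained in $\Sigma$. By \cite{Sch83}, after a rotation and the removal of a compact piece, $\mathcal C$ is a graph
\begin{equation}\label{graph}
x_3=f(x_1,x_2)=c\log r+O(1)
\end{equation}
over the exterior of a disc. We fix these coordinates and set $a_0=|c|$.

\begin{prop}\label{barrier}
Let $\Sigma\subset\R^3$ be a connected, properly embedded minimal surface with more than one end, and let $a>a_0$. Then there is a radius $R_0$ such that $\Sigma$ is transverse to $\partial B_{R_0}$ and $\Sigma\setminus B_{R_0}$ is the disjoint union of two surfaces $E^+$ and $E^-$, each a union of components, with
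\[
\pm x_3\geq-a\log(1+r)\quad\text{on }E^\pm .
\]
\end{prop}

\begin{proof}
By \eqref{graph} there is $r_1$ such that $|f|\leq a\log(1+r)$ for $r\geq r_1$. Discard the part of $\mathcal C$ over $\{r<r_1\}$, and extend $f$ continuously over this disc so that the same inequality holds on all of $\R^2$. By Sard's theorem, choose $R_0$ so that $\Sigma$ is transverse to $\partial B_{R_0}$ and the graph of $f$ over $\{r\leq r_1\}$ lies in $B_{R_0}$.

Outside $B_{R_0}$, the graph of $f$ coincides with $\mathcal C$. If $\mathcal C\subset\Sigma$, then $\mathcal C\setminus B_{R_0}$ is open and closed in $\Sigma\setminus B_{R_0}$. So in either case, each component of $\Sigma\setminus B_{R_0}$ is disjoint from the graph or contained in it. Let $E^+$ be the union of the components lying in $\{x_3\geq f\}$. The other components lie in $\{x_3<f\}$, and we let $E^-$ be their union.
\end{proof}

\section{The capacity estimate}\label{s3}

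Section \ref{s31} recalls the computation of \cite{CKMR04} and explains why it does not suffice here. In Section \ref{s32} we state two propositions and deduce Theorems \ref{A} and \ref{B} from them. The propositions are proved in Sections \ref{s33} and \ref{s34}, and Theorem \ref{C} is proved in Section \ref{s35}.

\subsection{The estimate of Collin, Kusner, Meeks \& Rosenberg}\label{s31}

On a minimal surface, the Laplacian of an ambient function is the trace of its Hessian over the tangent plane. Let $\nu_r,\nu_\theta,\nu_3$ be the components of $\nu$ in cylindrical coordinates. For a function $g=g(r)$ we obtain
\begin{equation}\label{radial}
\Delta g=g''+\frac{g'}{r}-g''\nu_r^2-\frac{g'}{r}\,\nu_\theta^2,\qquad\text{where}\quad \nu_r^2+\nu_\theta^2=|\nabla x_3|^2 .
\end{equation}
In particular,
\begin{equation}\label{ckmr}
|\Delta\log r|\leq r^{-2}|\nabla x_3|^2 .
\end{equation}
Since $x_3$ is harmonic, $\log r-x_3^2$ is superharmonic where $r\geq1$. This function is proper on horizontal slabs, which is the starting point of \cite{CKMR04}.

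Above a catenoid, no ambient function can be positive, proper and superharmonic on every minimal surface outside a compact set. Indeed, the region contains entire horizontal planes at all large heights, and a positive superharmonic function on a plane is constant. Each horizontal sheet must therefore contribute an error. We shall place all of this error near the $x_3$-axis, where the area bound can control it.

\subsection{Proof of Theorems \ref{A} and \ref{B}}\label{s32}

Fix $a>0$. Define the increasing $C^{1,1}$ function
\[
\psi(s)=\begin{cases}s^2&\text{if }0\leq s\leq1,\\ 2+\log s-s^{-1}&\text{if }s\geq1,\end{cases}
\]
and for $H\geq1$ set
\begin{equation}\label{uH}
u_H=x_3+2a\,\psi(r/H).
\end{equation}
Then $u_H$ is $C^{1,1}$ on $\R^3$. It is non-increasing in $H$, and $u_H\to x_3$ locally uniformly as $H\to\infty$. The two propositions are the following.

\begin{prop}\label{p1}
Let $H\geq\max(1,10a)$. On any minimal surface in $\R^3$ we have $|\nabla u_H|\leq2$ and
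\[
\Delta u_H\leq\frac{8a}{H^2}\quad\text{where }r<H,\qquad\qquad\Delta u_H\leq\frac{12a}{H^2}\,|\nabla u_H|^2\quad\text{where }r>H .
\]
The set $\{r=H\}$ has zero area in the surface.
\end{prop}

\begin{prop}\label{p2}
Let $E$ be a properly immersed minimal surface, possibly with boundary, on which $x_3\geq-a\log(1+r)$. The following hold for all sufficiently large $H$.
\begin{enumerate}
\item[(i)] On $E$ we have $u_H\geq-a\log(2H)\geq-H$.
\item[(ii)] The set $E\cap\{u_H\leq3H\}$ is compact and lies in the ball of radius $e^{5H/a}$. Its intersection with $\{r\leq H\}$ lies in $B_{4H}$.
\item[(iii)] If $\partial E$ is compact, then
\[
\int_{E\cap\{u_H<3H\}}|\nabla u_H|^2\leq\frac{64a}{H}\,|E\cap B_{4H}|+16H\,|\partial E| .
\]
\end{enumerate}
\end{prop}

Granting these, we prove the first two theorems.

\begin{proof}[Proof of Theorem \ref{B}]
Fix $a>a_0$ and take $R_0$ and $E^\pm$ from Proposition \ref{barrier}. Let $\ell=|\Sigma\cap\partial B_{R_0}|$. Put $u_H^+=u_H$, and let $u_H^-$ be defined by \eqref{uH} with $-x_3$ in place of $x_3$. Define $\chi_H$ on $\Sigma$ by
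\[
\chi_H=1\quad\text{on }\Sigma\cap B_{R_0},\qquad\quad\chi_H=\min\big\{1,\ H^{-1}(3H-u_H^\pm)_+\big\}\quad\text{on }E^\pm .
\]
Let $K\subset\Sigma$ be compact. For large $H$ we have $u_H^\pm\leq2H$ on $K\cup\partial B_{R_0}$. Hence $\chi_H$ is Lipschitz and equals $1$ on $K$. Apply Proposition \ref{p2} to $E^+$ and to the mirror image of $E^-$. It shows that $\chi_H$ is supported in the ball of radius $e^{5H/a}$, and that
\begin{equation}\label{energy}
\int_\Sigma|\nabla\chi_H|^2\leq e(H):=\frac{64a\,V(4H)}{H^3}+\frac{16\ell}{H}.
\end{equation}

We next combine these cutoffs in series. Suppose $H'\geq2H$. At points of $E^\pm$ in the support of $\chi_H$ we have $u^\pm_{H'}\leq u^\pm_H\leq3H<2H'$, so $\chi_{H'}=1$ near such points. Consequently $\langle\nabla\chi_H,\nabla\chi_{H'}\rangle=0$ almost everywhere. Fix a large integer $j_0$, and for $J\geq j_0$ set
\[
S_J=\sum_{j=j_0}^J\frac{1}{e(2^j)},\qquad\quad\phi_J=\frac{1}{S_J}\sum_{j=j_0}^J\frac{\chi_{2^j}}{e(2^j)} .
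\]
Then $\phi_J=1$ on $K$, and $\int_\Sigma|\nabla\phi_J|^2\leq S_J^{-1}$ by \eqref{energy}. Therefore
\begin{equation}\label{series}
\capa(K,R)\leq S_J^{-1}\qquad\text{whenever }R\geq\exp(5\cdot2^J/a).
\end{equation}

The monotonicity formula gives $V(R)\geq R^2$ for large $R$. Hence $e(H)\leq CV(4H)/H^3$ for large $H$, with $C$ independent of $H$. Since $V$ is non-decreasing,
\[
\int_{4H}^{8H}\frac{R^2}{V(R)}\,dR\leq\frac{256H^3}{V(4H)}\leq\frac{256\,C}{e(H)} .
\]
Summing over $H=2^j$ and using \eqref{test}, we find that $S_J\to\infty$. By \eqref{series}, $\Sigma$ is recurrent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $\Sigma$ has more than one end, it is not a plane, and so $\Lambda>0$. By Proposition \ref{tube}, $\Sigma$ is properly embedded. Thus \eqref{energy} and \eqref{series} hold for every $a>a_0$. Proposition \ref{area} gives
\[
\limsup_{H\to\infty}e(H)\leq64a\cdot\frac{4\pi}{5}\Lambda\cdot4^3=\frac{2^{14}\pi}{5}\,a\Lambda ,
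\]
and hence $\limsup_{J\to\infty}J/S_J\leq2^{14}\pi a\Lambda/5$. For large $R$, the largest $J$ allowed in \eqref{series} satisfies $J=\log\log R/\log2+O(1)$. It follows that
\[
\limsup_{R\to\infty}\ (\log\log R)\,\capa(K,R)\leq\frac{2^{14}\pi\log2}{5}\,a\Lambda\leq7200\,a\Lambda .
\]
Letting $a$ decrease to $a_0$ proves \eqref{main}, and with it recurrence.
\end{proof}

\subsection{Proof of Proposition \ref{p1}}\label{s33}

\begin{proof}
Write $u_H=x_3+g$ with $g=2a\psi(r/H)$, so that $\Delta u_H=\Delta g$. We have $0\leq g'\leq4a/H$ everywhere, which gives $|\nabla u_H|\leq2$.

On a minimal surface, $\Delta r^2=2+2\nu_3^2$. In particular the real-analytic function $r^2$ is not constant on any open set, so its level sets have zero area. Where $r<H$ we have $g=2ar^2/H^2$, and so $\Delta g\leq8a/H^2$.

Where $r>H$ we compute
\[
0<g'=2a\Big(\frac1r+\frac{H}{r^2}\Big)\leq\frac{4a}{r},\qquad 0<-g''=2a\Big(\frac1{r^2}+\frac{2H}{r^3}\Big)\leq\frac{6a}{r^2},\qquad g''+\frac{g'}{r}=-\frac{2aH}{r^3}.
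\]
Substituting into \eqref{radial} gives
\[
\Delta u_H\leq-\frac{2aH}{r^3}+\frac{6a}{r^2}\,|\nabla x_3|^2 .
\]
Since $\nabla x_3=\nabla u_H-\nabla g$, we have $|\nabla x_3|^2\leq2|\nabla u_H|^2+32a^2/r^2$. Therefore
\[
\Delta u_H\leq\frac{12a}{r^2}\,|\nabla u_H|^2+\frac{2a}{r^4}\,\big(96a^2-Hr\big).
\]
The last term is negative, because $Hr>H^2\geq100a^2$. The second estimate follows.
\end{proof}

\subsection{Proof of Proposition \ref{p2}}\label{s34}

\begin{proof}
Take $H\geq\max(1,96a)$ so large that $a\log(2H)\leq H$ and $He^{4H/a}+5H<e^{5H/a}$. Write $u=u_H$.

Since $1+r\leq2\max(r,H)$, the hypothesis on $E$ gives
\begin{equation}\label{x3}
x_3\geq-a\log(2H)-a\log^+(r/H).
\end{equation}
Also $\psi(s)\geq\log^+s$ for all $s\geq0$. Hence
\begin{equation}\label{lower}
u\geq a\log^+(r/H)-a\log(2H)\quad\text{on }E,
\end{equation}
which proves (i).

At a point of $E$ with $u\leq3H$, inequality \eqref{lower} gives $a\log^+(r/H)\leq4H$. Thus $r\leq He^{4H/a}$. By \eqref{x3} and $x_3\leq u$, we also have $-5H\leq x_3\leq3H$. So the point lies in the ball of radius $e^{5H/a}$, and compactness follows from properness. If moreover $r\leq H$, then \eqref{x3} gives $x_3\geq-H$, so $|x|^2\leq10H^2$. This proves (ii).

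For (iii), let $w=(3H-u)_+$. By (i) and (ii), $w$ is Lipschitz, has compact support, and satisfies $0\leq w\leq4H$. Denote the integral in (iii) by $\mathcal E$; it is finite. As $u$ is $C^{1,1}$, the divergence theorem gives
\[
\mathcal E=-\int_E\langle\nabla w,\nabla u\rangle=\int_Ew\,\Delta u-\int_{\partial E}w\,\partial_\eta u,
\]
where $\eta$ is the outward conormal. We estimate the right-hand side by Proposition \ref{p1}, using (ii) in the region $\{r<H\}$. This yields
\[
\mathcal E\leq\frac{32a}{H}\,|E\cap B_{4H}|+\frac{48a}{H}\,\mathcal E+8H\,|\partial E| .
\]
Since $48a/H\leq\frac12$, the middle term can be absorbed into the left-hand side, and (iii) follows.
\end{proof}

This completes the proofs of Theorems \ref{A} and \ref{B}.

\subsection{Proof of Theorem \ref{C}}\label{s35}

When $\partial E$ is non-compact, Proposition \ref{p2}(iii) is not available. We use Proposition \ref{p1} along Brownian paths instead.

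\begin{proof}
Let $X_t$ be Brownian motion on $E$ with generator $\Delta$, started at an interior point $p$ and killed on $\partial E$. Let $\mathcal S$ be the event that it never reaches $\partial E$. We must show that $\mathbb P(\mathcal S)=0$.

Let $G$ be the minimal Dirichlet Green's function of $E$ with pole $p$. It is the density of the expected occupation measure of $X$. Since $G$ is a potential, almost surely on $\mathcal S$ the path eventually leaves every compact set and $G(X_t)\to0$ at the end of its lifetime.

Fix $\varepsilon>0$. For $\rho>|p|$, let $\sigma$ be the first time at which $|X_t|=\rho$, with $\sigma=\infty$ if the path is killed earlier. Let $\mathcal S_\rho\subset\mathcal S$ be the event that, in addition, $G(X_t)<\varepsilon$ for all $t\geq\sigma$. By the previous paragraph,
\begin{equation}\label{limit}
\mathbb P(\mathcal S_\rho)\to\mathbb P(\mathcal S)\quad\text{as }\rho\to\infty .
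\end{equation}

Now fix $\rho$, and let $H\geq144a$ be large. Put
\[
v=F(u_H),\qquad F(s)=s-\frac{12a}{H^2}\,s^2 .
\]
For $|s|\leq3H$ we have $\frac12\leq F'(s)\leq2$. By Proposition \ref{p2}(i), this applies to $s=u_H$ throughout $E\cap\{u_H\leq3H\}$. On that set, the identity $\Delta v=F'\Delta u_H-24aH^{-2}|\nabla u_H|^2$ and Proposition \ref{p1} give
\begin{equation}\label{super}
\Delta v\leq0\quad\text{where }r>H,\qquad\qquad\Delta v\leq\frac{16a}{H^2}\quad\text{where }r<H .
\end{equation}

On the event $\{\sigma<\infty\}$ we have $u_H(X_\sigma)\leq\rho+1<3H$ for large $H$. Let $\tau\geq\sigma$ be the first subsequent time at which the path meets $\partial E$, $\{G\geq\varepsilon\}$ or $\{u_H=3H\}$. By Proposition \ref{p2}(ii) the path stays in a compact set between $\sigma$ and $\tau$, so $\tau-\sigma$ has finite expectation. During this interval the path lies in $\{G<\varepsilon\}$, so its expected occupation measure has density at most $\varepsilon$. Dynkin's formula is valid for the $C^{1,1}$ function $v$. Combined with \eqref{super} and Proposition \ref{p2}(ii), it gives
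\begin{equation}\label{dynkin}
\mathbb E\big[v(X_\tau)-v(X_\sigma)\,;\,\sigma<\infty\big]\leq\frac{16a}{H^2}\,\varepsilon\,|E\cap B_{4H}| .
\end{equation}

On $\mathcal S_\rho$ the path is stopped on $\{u_H=3H\}$, so $v(X_\tau)=F(3H)\geq3H/2$. In all cases $v(X_\tau)\geq-2a\log(2H)$ by Proposition \ref{p2}(i), and $v(X_\sigma)\leq\rho+1$. Thus \eqref{dynkin} implies
\[
\frac32\,\mathbb P(\mathcal S_\rho)\leq\frac{2a\log(2H)+\rho+1}{H}+16a\varepsilon\,\frac{|E\cap B_{4H}|}{H^3}.
\]
By hypothesis there is a sequence $H\to\infty$ along which $H^{-3}|E\cap B_{4H}|\leq C$, with $C$ independent of $\rho$ and $\varepsilon$. Passing to the limit along this sequence gives $\mathbb P(\mathcal S_\rho)\leq11aC\varepsilon$. Letting $\rho\to\infty$ by means of \eqref{limit}, and then $\varepsilon\to0$, we conclude that $\mathbb P(\mathcal S)=0$.
\end{proof}

\end{document}
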